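\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\D}{\,\mathrm{d}}

\title[Absolute continuity of critical infinite convolutions]{Absolute Continuity of Critical Infinite Convolutions and Random Cantor Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

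\begin{document}

\begin{abstract}
The law of a convergent series of independent discrete random variables is either singular or absolutely continuous, and it is an old problem to tell which.
We solve this problem in the critical regime, where the partial sums take just enough values to leave room for a density.
There every density lies in $L^p$ for all $p<\infty$, so the second moment test is necessary as well as sufficient.
This covers all Bernoulli convolutions with weights $O(2^{-n})$, a rate that cannot be relaxed, and all integer base expansions with bounded independent digits, identically distributed or not.
For Cantor series with arbitrary bases, we extend Kakutani's theorem to digits that produce carries.
When the limits of the tails have no integral periodic zeros, the criterion involves only the digits modulo the bases.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Infinite convolutions and pure types}
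In 1935, Jessen and Wintner \cite{JW} proved the law of pure types.
Let $U_1,U_2,\ldots$ be independent discrete random vectors in $\R^d$ whose sum $Y$ converges almost surely.
The law $\mu$ of $Y$ is the infinite convolution of the laws of the $U_n$, and it is either singular or absolutely continuous.
The proof is a zero-one argument, which does not say which case occurs.
\begin{quote}
\textbf{Jessen--Wintner Problem}: \emph{Find conditions on the summands that are necessary and sufficient for the absolute continuity of $\mu$.}
\end{quote}
For the self-similar series $\sum\pm\lambda^n$ there has been much recent progress, see \cite{OAI,Alg}.
We are concerned with series that have no self-similarity.

Two general tests are classical.
Kahane and Salem \cite{KS} characterized the Bernoulli convolutions $\sum\pm a_n$ with a square integrable density by counting near coincidences of partial sums, and Garsia \cite{Garsia} gave $L^p$ versions.
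In the other direction, $\mu$ is singular if the partial sums take too few values compared with the size of the tails \cite{Garsia}.
For instance, Reich \cite{Reich} proved that $\sum\pm a_n$ is singular if $\liminf_n 4^n\sum_{k>n}a_k^2=0$.
These tests leave a gap, because a density need not be square integrable \cite{PS}.

The simplest series on the border of the second test are expansions $\sum X_nN^{-n}$ in an integer base $N$ with independent integer digits.
If $X_n\in\{0,\ldots,N-1\}$, then $\mu$ is a product measure and Kakutani's theorem \cite{Kakutani} decides its type, see also \cite{Marsaglia}.
With a larger alphabet there are carries, and the product structure is lost.
For identically distributed digits a criterion was found by Protasov \cite{Protasov}.
More generally, for self-similar measures with the weak separation condition, absolute continuity forces a square integrable density, see Lau, Ngai and Rao \cite{LNR}.
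Both results rest on self-similarity.
Redundant alphabets and sums of numbers with independent binary digits have been studied in \cite{AGPT,MS,PKM}, but to our knowledge the following question has remained open.
\begin{quote}
\textbf{Question}: \emph{When is $\sum X_nN^{-n}$ absolutely continuous, if the digits are independent and bounded but neither standard nor identically distributed?}
\end{quote}

We settle the Jessen--Wintner problem on the whole border of the second test, with no arithmetic assumption on the summands (Theorem \ref{thm-critical}).
This answers the question above (Corollary \ref{cor-matrix}).
We then allow unbounded bases and digits, where densities need not be square integrable, and prove a version of Kakutani's theorem with carries (Theorems \ref{thm-hellinger} and \ref{thm-zeros}).
The problem for general series remains open.

\subsection{Main results}
Write $S_n=U_1+\cdots+U_n$, and let $\mu_n$ and $\mu_{>n}$ be the laws of $S_n$ and $Y-S_n$.
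A prime denotes an independent copy, and $|x|$ is the maximum norm.
We call the series \emph{critical} if there are positive numbers $r_n\to0$ and $C\ge1$ such that for all $n\ge1$,
\begin{equation}\label{critical}
r_{n+1}\le r_n\le Cr_{n+1},\qquad \spt\mu_{>n}\subset[-r_n,r_n]^d,\qquad \#\spt\mu_n\le Cr_n^{-d}.
\end{equation}
If $r_n^d\,\#\spt\mu_n$ tends to $0$ along a subsequence, then $\spt\mu$ is a null set.
So \eqref{critical} is the first regime in which a density is possible.
Put
$$\Gamma_n=r_n^{-d}\,\PP\big(|S_n-S_n'|\le r_n\big).$$

\begin{theorem}\label{thm-critical}
For a critical series, the following are equivalent.

{\rm(i)} $\mu$ is absolutely continuous.

{\rm(ii)} $\mu$ has a density that belongs to $L^p(\R^d)$ for every $1\le p<\infty$.

{\rm(iii)} $\sup_n\Gamma_n<\infty$.

{\rm(iv)} $\liminf_n\Gamma_n<\infty$.

\noindent If they fail, then $\mu$ is singular.
\end{theorem}

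The new implication is (i)$\Rightarrow$(ii).
For Bernoulli convolutions it closes the gap between the two classical tests in the largest range possible.

\begin{corollary}\label{cor-bernoulli}
Let $a_n$ be real numbers with $|a_n|\le A2^{-n}$, where $A>0$, and let the signs in $\sum\pm a_n$ be independent, with arbitrary biases.
The sum is absolutely continuous if and only if it has a square integrable density, if and only if
$$\PP\big(|S_n-S_n'|\le A2^{-n}\big)=O(2^{-n}).$$
In contrast, for every sequence $\omega_n\ge1$ tending to infinity, there are $0<a_n\le\omega_n2^{-n}$ such that $\sum\pm a_n$, with fair signs, has a density that is not square integrable.
\end{corollary}

For $s$-valued summands of size $O(s^{-n})$, Makarchuk \cite{Mak} announced that Kakutani's series decides the type once it is known whether the set of all sums has positive measure.
The next corollary decides that question.
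It is a non-stationary counterpart of Schief's theorem \cite{Schief} on self-similar sets.

\begin{corollary}\label{cor-moran}
Let $B_k\subset\R^d$ be finite non-empty sets and $M_n=\#B_1\cdots\#B_n$.
Suppose that $r_n\to0$, $r_{n+1}\le r_n\le Cr_{n+1}$, $\sum_{k>n}\max_{b\in B_k}|b|\le r_n$ and $M_n\le Cr_n^{-d}$.
Then $F=\{\sum_kb_k:b_k\in B_k\}$ has positive Lebesgue measure if and only if the number of pairs $b,b'\in B_1\times\cdots\times B_n$ with $|\sum_{k\le n}(b_k-b_k')|\le r_n$ is $O(r_n^dM_n^2)$.
\end{corollary}

We turn to random Cantor series.
Let $N_n\ge2$ be integers, $Q_0=1$ and $Q_n=N_1\cdots N_n$.
Let $X_n$ be independent integer valued random variables such that
\begin{equation}\label{cantor}
Y=\sum_{n=1}^\infty\frac{X_n}{Q_n}
\end{equation}
converges almost surely.
The law of $Y$ is again denoted by $\mu$.

\begin{corollary}\label{cor-matrix}
Suppose that $\{N_n\}$ is bounded and $X_n\in\{0,\ldots,J\}$, where $J\ge1$.
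Define the matrices
$$A_n=\big(N_n\,\PP(X_n-X_n'=l-N_nj)\big)_{-J\le l,j\le J}.$$
Then $\mu$ is absolutely continuous if and only if the $(0,0)$ entry of $A_nA_{n-1}\cdots A_1$ is bounded in $n$.
In that case the density lies in $L^p$ for all $1\le p<\infty$.
\end{corollary}

For unbounded bases we use the Hellinger distance in place of the second moment.
For $n\ge0$, let $\nu_n$ be the law of the rescaled tail $Y_n=Q_n\sum_{k>n}X_k/Q_k$, and let $\theta_n\in[0,1)$ be the fractional part of $Y_n$.
Then $D_n=\lfloor N_n\theta_{n-1}\rfloor$ is the $n$-th standard digit of $Y$, after all carries have been made, and $\theta_n$ records the later standard digits.
For a probability vector $q$ on $\Z/N\Z$, put $H(q)=1-\sum_a\sqrt{q(a)/N}$.
This is the squared Hellinger distance from $q$ to the uniform law.
Define
$$\kappa_n=H(\text{law of }X_n\bmod N_n),\qquad h_n=\E\,H(\text{law of }D_n\text{ given }\theta_n).$$
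Kakutani's theorem says that, for $X_n\in\{0,\ldots,N_n-1\}$, the law $\mu$ is absolutely continuous if and only if $\sum\kappa_n<\infty$.

\begin{theorem}\label{thm-hellinger}
Let $\mu$ be the law of \eqref{cantor}.

{\rm(i)} We have $h_n\le\kappa_n$. If $\sum h_n<\infty$, then $\mu$ is absolutely continuous.

{\rm(ii)} Suppose that
\begin{equation}\label{nondisp}
\inf_n\,\sup_{b\in\R}\,\nu_n\big([b,b+1)\big)>0.
\end{equation}
If $\sum h_n=\infty$, then $\mu$ is singular.
\end{theorem}

Condition \eqref{nondisp} holds whenever $\{\nu_n\}$ is tight, for example if $|X_n|\le CN_n$.
It cannot be dropped (Example \ref{ex-dispersing}).
Kabanov, Liptser and Shiryaev \cite{KLS} characterized absolute continuity for general dependent sequences by the almost sure convergence of a random Hellinger series.
The point of (ii) is that here the series of expectations must converge too.

To make the criterion explicit, we use the \emph{integral periodic zero set}
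$$\mathcal Z(\nu)=\{\xi\in\R:\wh\nu(\xi+k)=0\text{ for every }k\in\Z\}.$$
This set was used by An, Fu and Lai \cite{AFL} to study exponential orthonormal bases.
The hypothesis $\mathcal Z(\nu)=\emptyset$ for a weak limit $\nu$ of rescaled tails, together with a compactness argument that transfers it to the tails, appears in the spectrality criterion of Li, Miao and Wang \cite[Theorem 1.1]{LMW}.

\begin{theorem}\label{thm-zeros}
Suppose that $\{\nu_n\}$ is tight and that $\mathcal Z(\nu)=\emptyset$ for every weak limit $\nu$ of a subsequence.
Then $\mu$ is absolutely continuous if and only if $\sum\kappa_n<\infty$.
\end{theorem}

This applies to sums of numbers with independent standard digits, and shows that the carries then play no role.
Convolution powers of one such measure were studied by Brown and Moran \cite{BM}.

\begin{corollary}\label{cor-sums}
Suppose that $\{N_n\}$ is bounded and $X_n=X_n^{(1)}+\cdots+X_n^{(s)}$, where all the $X_n^{(i)}\in\{0,\ldots,N_n-1\}$ are independent.
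Then $\mu$ is absolutely continuous if and only if
$$\sum_{n=1}^\infty\sum_{\ell=1}^{N_n-1}\prod_{i=1}^s\Big|\E\,e^{-2\pi\sqrt{-1}\,\ell X_n^{(i)}/N_n}\Big|^2<\infty.$$
\end{corollary}

Periodic zeros can produce further absolutely continuous laws.
For alphabets with at most $2N-1$ consecutive digits, we determine all of them.

\begin{theorem}\label{thm-special}
Let $N_n=N$ and $X_n\in\{0,\ldots,2N-2\}$ for all $n$.
Write $p_n(a)=\PP(X_n=a)$, and let $u$ be the uniform law on $\{0,2,4,\ldots,2N-2\}$.
Then $\mu$ is absolutely continuous if and only if one of the following holds.

{\rm(i)} $\sum_n\sum_{a=0}^{N-1}\big(p_n(a)+p_n(a+N)-1/N\big)^2<\infty$.

{\rm(ii)} $N$ is even and $\sum_n\sum_a\big(p_n(a)-u(a)\big)^2<\infty$.
\end{theorem}

Section \ref{sec-pre} collects the tools we need.
Theorem \ref{thm-critical} and its corollaries are proved in Section \ref{sec-critical}.
Sections \ref{sec-cantor}, \ref{sec-zeros} and \ref{sec-special} treat Theorems \ref{thm-hellinger}, \ref{thm-zeros} and \ref{thm-special} in turn.
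Section \ref{sec-examples} contains examples, including the one promised in Corollary \ref{cor-bernoulli}.

\section{Definitions and preliminaries}\label{sec-pre}

We write $\Leb$ for Lebesgue measure, $\T=\R/\Z$, $x_+=\max(x,0)$ and $\wh\nu(\xi)=\int e^{-2\pi i\xi y}\D\nu(y)$.
The word singular refers to $\Leb$ and includes the discrete case.

\begin{theorem}[{\cite[Theorem 35]{JW}}]\label{purity}
The law of an almost surely convergent series of independent discrete random vectors is either singular or absolutely continuous.
\end{theorem}

\begin{lemma}\label{lem-L2}
{\rm(i)} If $Y$ has a density $f\in L^2(\R^d)$, then $\PP(|Y-Y'|\le t)\le(2t)^d\|f\|_2^2$ for $t>0$.

{\rm(ii)} If probability measures with densities $f_n$ converge weakly to $\mu$ and $\liminf\|f_n\|_2<\infty$, then $\mu$ has a density in $L^2$.
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality, the density of $Y-Y'$ is at most $\|f\|_2^2$.
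This gives (i).
In (ii), a subsequence of $\{f_n\}$ converges weakly in $L^2$, and its limit is a density of $\mu$.
\end{proof}

Let $\mathcal Mg(x)$ be the supremum of the averages of $|g|$ over axis-parallel cubes containing $x$.
We use the Hardy--Littlewood inequality
\begin{equation}\label{HL}
t\,\Leb(\mathcal Mg>t)\le c_d\|g\|_1.
\end{equation}
For $c\in\ell^1(\Z)$, put $\wh c(\xi)=\sum_lc(l)e^{-2\pi il\xi}$.
Wiener's lemma states that if $\wh c$ has no zeros, then $c$ is invertible in the convolution algebra $\ell^1(\Z)$, see \cite{Katznelson}.

Let $\psi(z)=\sqrt{1+|z|^2}-1$ for $z\in\C$.
For an $N$-periodic function $v:\Z\to\C$, set
$$\Psi(v)=\frac1N\sum_{a=0}^{N-1}\psi(v(a)).$$

\begin{lemma}\label{lem-Psi}
{\rm(i)} The functional $\Psi$ is convex.
If $b_1,\ldots,b_s\in\ell^1(\Z)$, $B\ge1$ and $\sum_j\|b_j\|_1\le B$, then
$$\Psi\Big(\sum_jb_j*v_j\Big)\le B^2\max_j\Psi(v_j).$$

{\rm(ii)} There is an absolute constant $C_0$ such that $C_0^{-1}H(q)\le\Psi(Nq-1)\le C_0H(q)$ for every $N$ and every probability vector $q$ on $\Z/N\Z$.
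\end{lemma}
\begin{proof}
The function $\psi$ is convex, and $\psi(z)=|z|^2/(1+\sqrt{1+|z|^2})$.
Hence $\psi(Bz)\le B^2\psi(z)$.
The function $B^{-1}\sum_jb_j*v_j$ is a convex combination of $0$ and of unimodular multiples of translates of the $v_j$.
This proves (i).

For (ii), note that $H(q)=\frac1{2N}\sum_a(\sqrt{Nq(a)}-1)^2$ and
$$(\sqrt t-1)^2=\psi(t-1)\,\frac{1+\sqrt{1+(t-1)^2}}{(1+\sqrt t)^2}\qquad(t\ge0).$$
The last fraction is continuous and positive, and it tends to $1$ as $t\to\infty$.
\end{proof}

\section{Critical infinite convolutions}\label{sec-critical}

In the next two lemmas, the series satisfies \eqref{critical} and $\mu$ has a density $f$.
Write $w_n(s)=\PP(S_n=s)$.
Since $\mu$ dominates a positive multiple of a translate of $\mu_{>n}$, the vector $(Y-S_n)/r_n$ has a density $g_n$.
It vanishes outside $[-1,1]^d$, and
\begin{equation}\label{decomp}
f(x)=\sum_sw_n(s)\,r_n^{-d}g_n\Big(\frac{x-s}{r_n}\Big)\quad\text{for a.e. }x.
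\end{equation}
We first show that the $g_n$ are asymptotically bounded.
This is the only step that uses the bound on $\#\spt\mu_n$.

\begin{lemma}\label{lem-tails}
There is $K\ge1$ such that $\ep_n=\int(g_n-K)_+\D\Leb$ tends to $0$.
\end{lemma}
\begin{proof}
Choose $M\ge1$ with $\mu(f\le M)>1/2$, and put
$$e_n(x)=r_n^{-d}\int_{|y-x|\le2r_n}(f(y)-M)_+\D y.$$
By the Lebesgue differentiation theorem, $e_n(x)\to0$ for $\mu$-a.e.\ $x$ with $f(x)\le M$.
Hence, given $\delta>0$, we have $\PP(e_n(Y)\le\delta)>1/2$ for all large $n$.

By \eqref{critical}, the atoms $s$ with $w_n(s)<r_n^d/(2C)$ have total mass at most $1/2$.
So for all large $n$ there are values $x$ of $Y$ and $s$ of $S_n$ such that
$$e_n(x)\le\delta,\qquad w_n(s)\ge r_n^d/(2C),\qquad |x-s|\le r_n.$$
Keeping only this $s$ in \eqref{decomp}, we get $g_n(y)\le2Cf(s+r_ny)$ for a.e.\ $y$.
Therefore
$$\int(g_n-2CM)_+\D\Leb\le2C\int_{|y|\le1}\big(f(s+r_ny)-M\big)_+\D y\le2Ce_n(x)\le2C\delta.$$
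Take $K=2CM$.
\end{proof}

The second step is a stopping time argument in the manner of Gehring's lemma \cite{Gehring}.
Put $\Lambda(t)=\int(f-t)_+\D\Leb$.

\begin{lemma}\label{lem-goodlambda}
There is $L>1$ with the following property: for every $\delta>0$, we have $\Lambda(Lt)\le\delta\Lambda(t)$ for all large $t$.
\end{lemma}
\begin{proof}
Let $t>r_1^{-d}$.
For a dyadic cube $I$, let $5I$ be the closed concentric cube with five times the side length.
Let $\mathcal I$ be the family of maximal dyadic cubes $I$ with $\mu(5I)>t\Leb(I)$.
Such cubes satisfy $\Leb(I)<1/t$, so maximal ones exist.
Let $\Omega$ be their disjoint union.
By differentiation, $f\le t$ a.e.\ outside $\Omega$.
Comparing $I\in\mathcal I$ with its parent gives
\begin{equation}\label{parent}
\mu(5I)\le2^dt\Leb(I).
\end{equation}

Fix $I\in\mathcal I$, with side length $\ell<t^{-1/d}<r_1$.
The least $n$ with $r_n\le\ell$ satisfies $r_n>\ell/C$.
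Only the atoms $s$ within distance $r_n$ of $I$ contribute to \eqref{decomp} on $I$.
For these we have $s+[-r_n,r_n]^d\subset5I$, so their total mass $m$ is at most $\mu(5I)$.
Inserting $g_n\le K+(g_n-K)_+$ in \eqref{decomp}, we obtain
$$f\le Kr_n^{-d}m+b\quad\text{a.e.\ on }I,\qquad\text{where }b\ge0\text{ and }\int b\D\Leb\le\ep_nm.$$
By \eqref{parent}, $Kr_n^{-d}m\le L_0t$, where $L_0=K(2C)^d$.
Put $\ep(t)=\sup\{\ep_n:r_n\le t^{-1/d}\}$.
Then $\int_I(f-L_0t)_+\D\Leb\le2^d\ep(t)\,t\Leb(I)$.
Summing over $\mathcal I$ gives
$$\Lambda(L_0t)\le2^d\ep(t)\,t\Leb(\Omega).$$

Let $t'=t/(2\cdot5^d)$.
For $I\in\mathcal I$, the average of $f$ over $5I$ exceeds $2t'$.
Hence $\mathcal M((f-t')_+)>t'$ on $\Omega$, and \eqref{HL} yields $t'\Leb(\Omega)\le c_d\Lambda(t')$.
With $L=2\cdot5^dL_0$, we conclude that
$$\Lambda(Lt')\le2\cdot10^dc_d\,\ep(t)\,\Lambda(t').$$
By Lemma \ref{lem-tails}, $\ep(t)\to0$ as $t\to\infty$.
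\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-critical}]
Assume (i), and let $1<p<\infty$.
Lemma \ref{lem-goodlambda} with $\delta=L^{-p}$ gives $\Lambda(t)=O(t^{-p})$ as $t\to\infty$.
Since $\Lambda\le1$,
$$\int f^p\D\Leb=p(p-1)\int_0^\infty t^{p-2}\Lambda(t)\D t<\infty.$$
This proves (ii).

If $|S_n-S_n'|\le r_n$, then $|Y-Y'|\le3r_n$.
So (ii) and Lemma \ref{lem-L2} (i) give $\Gamma_n\le6^d\|f\|_2^2$, which is (iii).
Clearly (iii) implies (iv).

The densities $f_n(x)=r_n^{-d}\PP(|x-S_n|\le r_n/2)$ satisfy $\|f_n\|_2^2\le\Gamma_n$, and the corresponding measures converge weakly to $\mu$.
So (iv) implies (i), by Lemma \ref{lem-L2} (ii).
The last assertion follows from Theorem \ref{purity}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-bernoulli}]
The series is critical with $r_n=A2^{-n}$, so Theorem \ref{thm-critical} applies.
The second assertion is proved in Example \ref{ex-sharp}.
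\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-moran}]
Let $U_k$ be uniform on $B_k$.
The series is critical, and the stated condition is $\sup\Gamma_n<\infty$.
It suffices to show that $\Leb(F)>0$ if and only if $\mu$ is absolutely continuous.
One direction holds because $\mu(F)=1$.

For the other, let $E\subset F$ be compact, and let $E_n$ be its closed $2r_n$-neighbourhood.
Let $W$ be the number of words in $B_1\times\cdots\times B_n$ whose sum lies within distance $r_n$ of $E$.
Then $\Leb(E)\le(2r_n)^dW$ and $W\le M_n\mu(E_n)$.
Letting $n\to\infty$, we get $\Leb(E)\le2^dC\mu(E)$.
By regularity this holds for all Borel sets $E\subset F$.
Thus $\Leb(F)=0$ if $\mu$ is singular, and Theorem \ref{purity} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-matrix}]
The series is critical with $r_n=J/Q_n$, because $Q_nS_n$ is an integer in $[0,JQ_n]$.
The integers $\Delta_n=Q_n(S_n-S_n')$ satisfy $\Delta_0=0$ and $\Delta_n=N_n\Delta_{n-1}+X_n-X_n'$.
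In particular $|\Delta_n|\le J$ implies $|\Delta_{n-1}|\le J$.
By induction, the $(l,0)$ entry of $A_n\cdots A_1$ equals $Q_n\PP(\Delta_n=l)$.
The Cauchy--Schwarz inequality gives $\PP(\Delta_n=l)\le\PP(\Delta_n=0)$.
Hence $J\Gamma_n$ lies between $Q_n\PP(\Delta_n=0)$ and $(2J+1)Q_n\PP(\Delta_n=0)$.
Now apply Theorem \ref{thm-critical}.
\end{proof}

\section{Absolute continuity of general random Cantor series}\label{sec-cantor}

Let $\rho_n$ be the law of $\theta_n$, viewed on $\T$.
Then $\mu$ is absolutely continuous if and only if $\rho_0$ is.
Let $\pi_n(\cdot\,|t)$ and $q_n(\cdot\,|t)$ be the conditional laws of $\lfloor Y_n\rfloor$ and $D_n$ given $\theta_n=t$.
From $Y_{n-1}=(X_n+Y_n)/N_n$ we get
$$\theta_{n-1}=\frac{D_n+\theta_n}{N_n},\qquad D_n\equiv X_n+\lfloor Y_n\rfloor\pmod{N_n}.$$
As $X_n$ is independent of $Y_n$, it follows that
\begin{equation}\label{qn}
q_n(a|t)=\sum_{l\in\Z}\PP(X_n\equiv a-l\bmod N_n)\,\pi_n(l|t).
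\end{equation}

The $\sigma$-fields $\G_n=\sigma(\theta_n)$ decrease with $n$.
Put
$$z_n=N_nq_n(D_n|\theta_n),\qquad\eta_n=H\big(q_n(\cdot\,|\theta_n)\big).$$
Then $z_n$ is $\G_{n-1}$-measurable and almost surely positive, $\eta_n\in[0,1]$ is $\G_n$-measurable, and $h_n=\E\eta_n$.
Directly from the definitions,
\begin{equation}\label{cond}
\E[z_n^{-1/2}|\G_n]=1-\eta_n,\qquad\E[z_n^{-1}|\G_n]\le1.
\end{equation}
For $n<m$, write $Q=Q_m/Q_n$ and $L_{n,m}=z_{n+1}\cdots z_m$.
Given $\theta_m=t$, the point $\theta_n$ is one of the $(a+t)/Q$ with $0\le a<Q$.
By the chain rule for conditional probabilities, the value of $L_{n,m}$ at that point is
\begin{equation}\label{likelihood}
L(a,t)=Q\,\PP\big(\theta_n=(a+t)/Q\,\big|\,\theta_m=t\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-hellinger} {\rm(i)}]
The inequality $h_n\le\kappa_n$ follows from \eqref{qn}, since $H$ is convex and translation invariant.

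Assume that $\sum h_k<\infty$, and put $\beta_n=\sum_{k>n}h_k$ and $\zeta_k=z_k^{-1/2}-1$.
By \eqref{cond}, $\E[\zeta_k|\G_k]=-\eta_k$ and $\E[\zeta_k^2|\G_k]\le2\eta_k$.
The variables $\zeta_k+\eta_k$ are therefore orthogonal, with second moments at most $2h_k$.
Summing over $n<k\le m$, we obtain
$$\E\Big|\sum\zeta_k\Big|\le\sqrt{2\beta_n}+\beta_n,\qquad\E\sum\zeta_k^2\le2\beta_n.$$
So outside an event of probability at most $\delta_n=2\sqrt{2\beta_n}+10\beta_n$, we have $|\sum\zeta_k|\le1/2$ and $\sum\zeta_k^2\le1/4$.
Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, these bounds imply $L_{n,m}\le e^{3/2}<5$.

Let $\phi:\T\to[0,1]$ be continuous.
By \eqref{likelihood},
$$\int\phi\D\rho_n\le\delta_n+5\,\E\,\frac1Q\sum_{a=0}^{Q-1}\phi\Big(\frac{a+\theta_m}Q\Big).$$
Letting $m\to\infty$ gives $\int\phi\D\rho_n\le\delta_n+5\int_\T\phi\D\Leb$.
Thus every compact null set has $\rho_n$-measure at most $\delta_n$.
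If $E\subset\T$ is a compact null set, then so is $Q_nE$, and $\rho_0(E)\le\rho_n(Q_nE)\le\delta_n\to0$.
Hence $\rho_0$ is absolutely continuous.
\end{proof}

For the converse, suppose that \eqref{nondisp} holds and that $\mu$ is absolutely continuous.
Choose $K\ge1$ such that each $\nu_m$ gives mass at least $1/K$ to some interval $[b,b+1)$.
Each $\rho_n$ has a density $f_n$, and
$$f_n(Q_nx)=\frac1{Q_n}\sum_{a=0}^{Q_n-1}f_0\Big(x+\frac a{Q_n}\Big).$$
These Riemann sums tend to $1$ in $L^1(\T)$, so $\|f_n-1\|_1\to0$.
The next lemma turns this bound on average into a bound for almost every value of $\theta_m$.

\begin{lemma}\label{lem-conditional}
For all $n<m$, we have $\PP(L_{n,m}>2K\,|\,\G_m)\le2K\|f_n-1\|_1$ almost surely.
\end{lemma}
\begin{proof}
Write $QY_n=S+Y_m$, where the integer $S=\sum_{n<k\le m}X_kQ_m/Q_k$ is independent of $Y_m$.
Put $W(a)=Q\,\PP(S\equiv a\bmod Q)$.
Let $I=[b,b+1)$ satisfy $\nu_m(I)\ge1/K$.
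The arcs $I_a=(a+I)/Q$, $0\le a<Q$, form a partition of $\T$, and $\rho_n(I_a)\ge W(a)/(KQ)$.
Hence
$$\frac1Q\sum_a\big(W(a)-K\big)_+\le K\sum_a\big(\rho_n(I_a)-\Leb(I_a)\big)_+\le K\|f_n-1\|_1.$$
By \eqref{likelihood}, $L(a,t)=\sum_lW(a-l)\pi_m(l|t)$ for $\rho_m$-a.e.\ $t$.
This is an average of translates of $W$.
So Jensen's inequality gives
\begin{align*}
\PP(L_{n,m}>2K\,|\,\theta_m=t)&=\frac1Q\sum_{a:\,L(a,t)>2K}L(a,t)\\
&\le\frac2Q\sum_a\big(L(a,t)-K\big)_+\le\frac2Q\sum_a\big(W(a)-K\big)_+ .
\end{align*}
Combining the two estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-hellinger} {\rm(ii)}]
By Theorem \ref{purity}, it suffices to prove $\sum h_k<\infty$ under the assumptions made before Lemma \ref{lem-conditional}.
Fix $n$ with $2K\|f_n-1\|_1\le1/4$, and fix $R>0$ with $\sqrt{2K}e^{-R}\le1/4$.
For $m\ge n$, put $T_m=\sum_{n<k\le m}\eta_k$.

By \eqref{cond}, $\E[z_k^{-1/2}e^{\eta_k}|\G_k]\le1$.
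Conditioning successively on $\G_{n+1},\ldots,\G_m$ gives $\E[L_{n,m}^{-1/2}e^{T_m}|\G_m]\le1$ for $m>n$.
Therefore $\PP(T_m>R,\ L_{n,m}\le2K\,|\,\G_m)\le1/4$.
Together with Lemma \ref{lem-conditional}, this yields
\begin{equation}\label{half}
\PP(T_m>R\,|\,\G_m)\le1/2.
\end{equation}

We finish with a standard stopping argument for increasing processes, compare \cite{GarsiaBook}.
Fix $M>n$, and let
$$b=\max_{n\le m\le M}\big\|\E[T_m|\G_m]\big\|_\infty<\infty.$$
Let $n<m\le M$.
On the event $\{T_m>R\}$, let $\tau$ be the largest $j\le m$ with $\eta_j+\cdots+\eta_m>R$.
Then $\tau>n$ and $\{\tau=j\}\in\G_j\subset\G_{j-1}$.
On $\{\tau=j\}$ we have $T_m\le R+1+T_{j-1}$.
By \eqref{half},
$$\E[T_m|\G_m]\le R+1+\sum_{j=n+1}^m\E\big[\mathbf 1_{\{\tau=j\}}\E[T_{j-1}|\G_{j-1}]\,\big|\,\G_m\big]\le R+1+\frac b2.$$
Hence $b\le2R+2$.
It follows that $\sum_{n<k\le M}h_k=\E T_M\le2R+2$ for every $M$.
\end{proof}

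\section{The integral periodic zero set}\label{sec-zeros}

By \eqref{qn}, the carry acts on the law of a digit by convolution.
We show that this action can be inverted, uniformly in the base, when there are no periodic zeros.
The use of Wiener's lemma below follows the stability theory of integer translates of Jia and Micchelli \cite{JM}.

Let $\chi(y)=(1-|y|)_+$, so that $\sum_l\chi(y-l)=1$.
For $\xi\in\R$ and a probability measure $\nu$, put $\phi_\xi(y)=\chi(y)e^{-2\pi i\xi y}$ and
$$c_{\xi,\nu}(l)=\int\phi_\xi(y-l)\D\nu(y)\qquad(l\in\Z).$$
Then $c_{\xi,\nu}\in\ell^1(\Z)$ and
\begin{equation}\label{symbol}
\wh{c_{\xi,\nu}}(\xi)=\int\sum_l\chi(y-l)e^{-2\pi i\xi y}\D\nu(y)=\wh\nu(\xi).
\end{equation}
Write $v_n(a)=N_n\PP(X_n\equiv a\bmod N_n)-1$.
By Lemma \ref{lem-Psi} (ii), $\kappa_n\le C_0\Psi(v_n)$.

\begin{lemma}\label{lem-test}
For all $n$ and $\xi$, we have $\Psi(v_n*c_{\xi,\nu_n})\le C_0h_n$.
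\end{lemma}
\begin{proof}
Put $v_{n,t}=v_n*\pi_n(\cdot\,|t)$.
By \eqref{qn}, $v_{n,t}=N_nq_n(\cdot\,|t)-1$.
Conditioning on $\theta_n$ gives
$$c_{\xi,\nu_n}(l)=\int\sum_j\phi_\xi(t+j)\,\pi_n(l+j|t)\D\rho_n(t).$$
Hence
$$(v_n*c_{\xi,\nu_n})(a)=\int\sum_j\phi_\xi(t+j)\,v_{n,t}(a+j)\D\rho_n(t).$$
Since $\sum_j|\phi_\xi(t+j)|=1$, Jensen's inequality and Lemma \ref{lem-Psi} give
$$\Psi(v_n*c_{\xi,\nu_n})\le\int\Psi(v_{n,t})\D\rho_n(t)\le C_0h_n.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-zeros}]
Tightness implies \eqref{nondisp}.
By Theorem \ref{thm-hellinger}, it suffices to find $C$ such that $\kappa_n\le Ch_n$ for all large $n$.
If there is none, choose $n_1<n_2<\cdots$ with $\kappa_{n_k}>kh_{n_k}$.
After passing to a subsequence, we may assume that $\nu_{n_k}$ converges weakly to some $\nu$.

Since $\mathcal Z(\nu)=\emptyset$, \eqref{symbol} shows that the continuous functions $\wh{c_{\xi,\nu}}$, $\xi\in\R$, have no common zero on $\T$.
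By compactness, the same is true for finitely many parameters $\xi_1,\ldots,\xi_s$.
Write $c_j=c_{\xi_j,\nu}$.
By Wiener's lemma there are $b_j\in\ell^1(\Z)$ with
$$\wh{b_j}=\overline{\wh{c_j}}\,\big/\big(|\wh{c_1}|^2+\cdots+|\wh{c_s}|^2\big).$$
Thus $\sum_jb_j*c_j=\delta_0$.

Put $c_{j,k}=c_{\xi_j,\nu_{n_k}}$.
Weak convergence gives $c_{j,k}\to c_j$ pointwise, and tightness upgrades this to convergence in $\ell^1(\Z)$.
For large $k$, the element $\sum_jb_j*c_{j,k}$ is therefore within $1/2$ of $\delta_0$.
So it has an inverse $d_k$ with $\|d_k\|_1\le2$, and
$$v_{n_k}=\sum_j(d_k*b_j)*(v_{n_k}*c_{j,k}).$$
Let $B=1+2\sum_j\|b_j\|_1$.
By Lemmas \ref{lem-Psi} and \ref{lem-test}, $\kappa_{n_k}\le C_0\Psi(v_{n_k})\le C_0^2B^2h_{n_k}$ for all large $k$.
This contradicts the choice of $n_k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-sums}]
Let $N=\max N_n$.
The measures $\nu_n$ are supported in $[0,s]$, so they are tight.
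If $X$ takes values in $[0,M]$ and $|x|M\le1/2$, then $|\E e^{-2\pi ixX}|\ge\cos(\pi xM)$.
This is seen by taking the real part after centring at $M/2$.
For $|\xi|\le1/2$ and $j\ge1$, we have
$$\frac{|\xi|(N_{n+j}-1)}{N_{n+1}\cdots N_{n+j}}\le2^{-j}\Big(1-\frac1N\Big).$$
Consequently
$$|\wh\nu_n(\xi)|\ge\prod_{j=1}^\infty\cos^s\big(\pi2^{-j}(1-1/N)\big)>0.$$
Every weak limit $\nu$ obeys the same bound on $[-1/2,1/2]$, so $\mathcal Z(\nu)=\emptyset$.
Thus Theorem \ref{thm-zeros} applies.
On $[0,N]$, the functions $(\sqrt t-1)^2$ and $(t-1)^2$ are comparable.
So by Parseval's identity, $\kappa_n$ is comparable to the $n$-th term of the stated series, with constants depending only on $N$.
\end{proof}

\section{Absolute continuity of special random Cantor series}\label{sec-special}

We now assume that $N_n=N$ and $X_n\in\{0,\ldots,2N-2\}$.
Put
$$m_n(\xi)=\E e^{-2\pi i\xi X_n},\qquad\Phi_n(\xi)=\sum_{k\in\Z}|\wh\nu_n(\xi+k)|^2.$$
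The identity $\wh\nu_{n-1}(\xi)=m_n(\xi/N)\wh\nu_n(\xi/N)$ gives
\begin{equation}\label{recursion}
\Phi_{n-1}(\xi)=\sum_{j=0}^{N-1}\Big|m_n\Big(\frac{\xi+j}N\Big)\Big|^2\Phi_n\Big(\frac{\xi+j}N\Big).
\end{equation}
If $\nu_n$ has a density $g\in L^2$, then Parseval's identity gives
\begin{equation}\label{zak}
\Phi_n(\xi)=\int_0^1\Big|\sum_lg(t+l)e^{-2\pi il\xi}\Big|^2\D t\le\Phi_n(0)<\infty,\qquad\|g\|_2^2\le\Phi_n(0).
\end{equation}

The periodization step in the next lemma is the one used in the proof of \cite[Theorem 1.2]{LMW}.

\begin{lemma}\label{lem-lower}
If $\xi\notin\frac12+\Z$, then $\inf_n\Phi_n(\xi)>0$.
\end{lemma}
\begin{proof}
Suppose not.
By a diagonal argument, there is a sequence $n_k$ such that $\Phi_{n_k}(\xi)\to0$ and $p_{n_k+j}$ converges to a probability vector $\bar p_j$ for each $j\ge1$.
Then $\nu_{n_k}$ converges weakly to the law $\nu$ of the base $N$ series whose independent digits have the laws $\bar p_j$, and $\xi\in\mathcal Z(\nu)$.
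The measure $\nu$ is supported in $[0,2]$, and
$$\nu(\{0\})\,\nu(\{2\})=\prod_j\bar p_j(0)\,\bar p_j(2N-2)=0,$$
because each factor is at most $1/4$.

The image on $\T$ of the complex measure $e^{-2\pi i\xi y}\D\nu(y)$ has all Fourier coefficients equal to zero, so it vanishes.
With $z=e^{-2\pi i\xi}$, this means that
$$\nu(E)+z\,\nu(E+1)=0\quad\text{for Borel }E\subset(0,1),\qquad\nu(\{0\})+z\,\nu(\{1\})+z^2\nu(\{2\})=0.$$
Since $|z|=1$ and $z\ne-1$, a relation $x+zy=0$ with $x,y\ge0$ forces $x=y=0$.
Hence $\nu=0$, which is absurd.
\end{proof}

Define
$$\alpha_n=\sum_{\substack{1\le\ell<N\\ \ell\ne N/2}}\Big|m_n\Big(\frac\ell N\Big)\Big|^2,\qquad\gamma_n=\sum_{j=0}^{N-1}\Big|m_n\Big(\frac{2j+1}{2N}\Big)\Big|^2.$$
Let $\beta_n=m_n(1/2)^2$ if $N$ is even, and $\beta_n=0$ if $N$ is odd.
Finally put $\tau_n=\alpha_n+\beta_n\gamma_{n+1}$.

\begin{lemma}\label{lem-tau}
The measure $\mu$ is absolutely continuous if and only if $\sum\tau_n<\infty$.
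\end{lemma}
\begin{proof}
Suppose that $\mu$ is absolutely continuous.
By Corollary \ref{cor-matrix}, it has a density in $L^2$, and hence so does each $\nu_n$.
Iterating \eqref{recursion} at $\xi=0$ gives
$$\sum_{n=1}^\infty\sum_{\ell=1}^{N-1}|m_n(\ell/N)|^2\,\Phi_n(\ell/N)\le\Phi_0(0)<\infty.$$
By Lemma \ref{lem-lower}, there is $c>0$ such that $\Phi_n(j/(2N))\ge c$ for all $n$ and all $0\le j<2N$ with $j\ne N$.
If $N$ is even, then $2j+1\ne N$ for every $j$, so \eqref{recursion} gives $\Phi_n(1/2)\ge c\gamma_{n+1}$.
Thus $c\sum\tau_n\le\Phi_0(0)$.

Conversely, suppose that $\sum\tau_n<\infty$.
Fix $M\ge2$, and replace the digits $X_n$ with $n>M$ by independent uniform digits in $\{0,\ldots,N-1\}$.
For the modified series, all tails have bounded densities, $\Phi_M\equiv1$ and $\Phi_{M-1}(0)\le N$.
By \eqref{recursion}, $\Phi_n(0)$ is non-increasing in $n$.
By \eqref{recursion} and \eqref{zak}, for $1\le n<M$,
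$$\Phi_{n-1}(0)\le(1+\alpha_n)\Phi_n(0)+\beta_n\gamma_{n+1}\Phi_{n+1}(0)\le(1+\tau_n)\Phi_n(0).$$
So the density $g$ of the modified sum satisfies $\|g\|_2^2\le N\prod_n(1+\tau_n)$.
Let $M\to\infty$ and apply Lemma \ref{lem-L2} (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-special}]
By Parseval's identity on $\Z/N\Z$, condition (i) is equivalent to $\sum(\alpha_n+\beta_n)<\infty$.
For odd $N$, the theorem therefore follows from Lemma \ref{lem-tau}.

Let $N$ be even.
Fourier inversion on $\Z/2N\Z$ at the point $2N-1$, where $p_n$ vanishes, gives
$$\sum_{j=0}^{2N-1}m_n\Big(\frac j{2N}\Big)e^{-\pi ij/N}=0.$$
The terms $j=0$ and $j=N$ add up to $1-m_n(1/2)$.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{half-bound}
\big(1-m_n(1/2)\big)^2\le2N(\alpha_n+\gamma_n).
\end{equation}
Parseval's identity on $\Z/2N\Z$ gives
$$2N\sum_a\big(p_n(a)-u(a)\big)^2=\alpha_n+\gamma_n+\big(1-m_n(1/2)\big)^2.$$
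So condition (ii) is equivalent to $\sum(\alpha_n+\gamma_n)<\infty$.
Since $\beta_n\le1$ and $\gamma_n\le N$, each of (i) and (ii) implies $\sum\tau_n<\infty$.

Conversely, assume that $\sum\tau_n<\infty$.
Then $\sum\alpha_n<\infty$.
If $\beta_n\ge1/4$, then $\gamma_{n+1}\le4\tau_n$.
For large $n$, this and \eqref{half-bound} imply $\beta_{n+1}\ge1/4$.
So there are two possibilities.
If $\beta_n\ge1/4$ for all large $n$, then $\sum\gamma_n<\infty$, and (ii) holds.
If $\beta_n<1/4$ for all large $n$, then \eqref{half-bound} gives $\liminf\gamma_n>0$.
Hence $\sum\beta_n<\infty$, and (i) holds.
Lemma \ref{lem-tau} completes the proof.
\end{proof}

\section{Examples}\label{sec-examples}

The first example completes the proof of Corollary \ref{cor-bernoulli}.
Its averaging step is the leftover hash lemma of \cite{ILL}.

\begin{example}\label{ex-sharp}
Let $\omega_m\ge1$ tend to infinity.
Let $V=(V_1,\ldots,V_k)$, where each $V_j$ is a sum of two fair bits and all bits are independent.
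Each $V_j$ has entropy $3/2$ bits.
By the law of large numbers, the set $T=\{v:\PP(V=v)\le2^{-1.45k}\}$ satisfies $t_k:=\PP(V\in T)\to1$.
Choose a prime $p$ with $2^{1.42k}\le p\le2^{1.42k+1}$.

For $c\in\{1,\ldots,p\}^k$, put $q_c(a)=\PP(c\cdot V\equiv a\bmod p,\ V\in T)$.
For distinct $v,v'\in\{0,1,2\}^k$, the proportion of $c$ with $c\cdot v\equiv c\cdot v'$ is $1/p$.
So the average over $c$ of $\sum_a(q_c(a)-t_k/p)^2$ is at most $\sum_{v\in T}\PP(V=v)^2\le2^{-1.45k}$.
Hence for some $c$, the integer $X=c\cdot V$ satisfies
$$\sum_{a\bmod p}\big|\PP(X\equiv a)-1/p\big|\le2(1-t_k)+\big(p\,2^{-1.45k}\big)^{1/2}.$$
The right side tends to $0$, and it dominates $H(\text{law of }X\bmod p)$.
On the other hand, $p\,\PP(X=X')\ge2^{1.42k}(3/8)^k\to\infty$, because $\log_2(8/3)<1.42$.
Thus for each $i\ge1$ we can choose $k_i$, $p_i$ and $X^{(i)}$ as above with
$$H(\text{law of }X^{(i)}\bmod p_i)\le2^{-i},\qquad p_i\,\PP\big(X^{(i)}=(X^{(i)})'\big)\ge2.$$

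Choose $0=n_0<n_1<\cdots$ growing so fast that
$$2k_i\,2^{-(n_i-n_{i-1}-1)}\le2^{-i},\qquad\omega_m\ge2^{1+2(k_1+\cdots+k_i)}\quad\text{for }m\ge n_i.$$
Form the series \eqref{cantor} with base $p_i$ and digit $X^{(i)}$ at position $n_i$, and with base $2$ and a fair bit at all other positions.
Then $0\le Y_{n_i}\le2$ for all $i\ge0$, and $\sum\kappa_n<\infty$.
So $Y$ has a density, by Theorem \ref{thm-hellinger} (i).
However,
$$\PP\big(|Y-Y'|\le2/Q_{n_i}\big)\ge\prod_{n\le n_i}\PP(X_n=X_n')\ge2^i/Q_{n_i}.$$
By Lemma \ref{lem-L2} (i), the density is not in $L^2$.

Finally, expand the digits into bits and list the terms in order.
This gives $Y=\sum_m\epsilon_ma_m$ with independent fair bits $\epsilon_m$ and $a_m>0$.
For $m<n_1$ we have $a_m=2^{-m}$.
A term coming from a position $n\in[n_i,n_{i+1})$, $i\ge1$, satisfies $a_m\le2^{1-n}$ and $n\le m\le n+2(k_1+\cdots+k_i)$.
Hence $a_m\le\omega_m2^{-m}$ for all $m$.
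The sum $\sum\pm a_m$ has the law of $2Y-\sum a_m$, so it has the required properties.
\end{example}

The next two examples show the limits of the other statements.

\begin{example}
Let $N_n=2$ and $X_n\in\{0,1\}$, with $\PP(X_n=0)=\frac12+\frac1{4n}$.
Then $\mu$ is absolutely continuous, but $2^n\mu([0,2^{-n}])\ge\prod_{k\le n}(1+\frac1{2k})\to\infty$.
So $p=\infty$ cannot be included in Theorem \ref{thm-critical}.

If instead $X_n$ is uniform on $\{0,2\}$, then $\mu$ and all $\nu_n$ are uniform on $[0,2]$, while $\sum\kappa_n=\infty$.
Here $1/2\in\mathcal Z(\nu_n)$.
So the hypothesis on periodic zeros cannot be removed from Theorem \ref{thm-zeros}.
\end{example}

\begin{example}\label{ex-dispersing}
Let $N_n=2$, and divide the positions into consecutive blocks of lengths $4^i$, $i\ge1$.
In block $i$, let all digits but the last be zero.
Let the last digit be $0$ with probability $2^{-i}$, and otherwise uniform on $\{0,\ldots,2^{4^i}-1\}$.
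Regarding each block as one digit, we see from Kakutani's theorem that $\mu$ is absolutely continuous.

Let $i\le j<4^i$.
With probability at least $2^{-i}$, the last $j$ standard digits of block $i$ vanish.
Given this, the preceding digit vanishes with probability at least $3/4$.
So block $i$ contributes at least $2^{-i}(4^i-i)H(\frac34,\frac14)$ to $\sum h_n$, and the series diverges.
Thus \eqref{nondisp} is needed in Theorem \ref{thm-hellinger} (ii).
\end{example}

We close with an application to unbounded bases.

\begin{example}
Suppose that $N_n\to\infty$, $0\le X_n\le3N_n/2$ and
$$\liminf_{n\to\infty}\PP(0.6N_n\le X_n\le0.9N_n)>0.$$
Then $0\le Y_n\le3$, and $Y_n-X_{n+1}/N_{n+1}\to0$ uniformly.
So every weak limit $\nu$ of a subsequence of $\{\nu_n\}$ is supported in $[0,3/2]$ and gives positive mass to $E=[0.6,0.9]$.
By \cite[Theorem 1.2]{LMW}, a probability measure $\nu$ satisfies $\mathcal Z(\nu)=\emptyset$ whenever some Borel set of positive $\nu$-measure has all its non-zero integer translates $\nu$-null.
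This applies to $E$.
By Theorem \ref{thm-zeros}, $\mu$ is absolutely continuous if and only if
$$\sum_{n=1}^\infty\Big(1-\sum_{a=0}^{N_n-1}\sqrt{\frac{\PP(X_n=a)+\PP(X_n=a+N_n)}{N_n}}\,\Big)<\infty.$$
\end{example}

\end{document}
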